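# THE $F$–IDENTITY AS A COMMUTATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hertling and Manin that every Frobenius supermanifold is an $F$–manifold. The defect of the Leibniz rule is written as a commutator with one fixed operator, and the $F$–identity becomes the product rule for this commutator. We also prove the converse, which requires a hypothesis missing from its original statement, and derive the Virasoro relations for the powers of an Euler field.

**0. Introduction.** Let $M$ be a complex analytic supermanifold whose tangent sheaf $\mathcal T_M$ carries an associative, supercommutative, $\mathcal O_M$–bilinear multiplication $\circ$. A metric $g$ is *invariant* if the tensor $A(X,Y,Z)=g(X\circ Y,Z)$ is supersymmetric. The triple $(M,g,\circ)$ is a *Frobenius manifold* ([D]) if $g$ is invariant and flat, and locally there is a function $\Phi$ with $A(X,Y,Z)=XYZ\Phi$ for all flat $X,Y,Z$. No identity is assumed.

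The main result of [HM] is its Theorem 2. Part a) says that every Frobenius manifold satisfies the relation (2) below. The proof given there expands (2) into nine terms, shows that their sum is a tensor (a long verification, which is omitted), and cancels the terms in flat coordinates. The same method is used in [M], Proposition 2.4. Hertling extended the result to arbitrary torsion–free connections for which $\nabla\circ$ is symmetric ([H1], Theorem 2.14), and gave a version in terms of Higgs fields ([H2], Lemma 4.3). Algebraic versions are proved by direct expansion in [LSB], section 3, and by an operadic S–polynomial computation in [Do].

In section 2 we replace these calculations by the commutator formula (5). It follows in two lines from the standard operator form of potentiality, and (2) follows from it in one more. We never expand (2), we do not need its tensor property, and all signs come from the Leibniz rule for supercommutators. The origin of the idea is discussed in 2.2.

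Part b) of the same theorem is a converse for generically semisimple manifolds. As worded in the arXiv version of [HM] it is false: see 2.3. We prove it with the necessary and sufficient additional condition, closedness of the coidentity. This criterion is due to Hertling ([H1], Theorem 2.15). Section 3 treats the application to Euler fields.

Vector fields are local and homogeneous, and in an exponent of $-1$ a symbol stands for its parity. The Levi–Civita connection of $g$ is denoted $\nabla$. Brackets of operators are supercommutators.

**1. Definition** ([HM]). *Put*
$$
P_X(Z,W)=[X,Z\circ W]-[X,Z]\circ W-(-1)^{XZ}Z\circ[X,W]. \tag{1}
$$
*The pair $(M,\circ)$ is called an $F$–manifold if for all $X,Y,Z,W$*
$$
P_{X\circ Y}(Z,W)=X\circ P_Y(Z,W)+(-1)^{XY}\,Y\circ P_X(Z,W). \tag{2}
$$

**1.1. Remark.** Substituting (1) into (2) gives the nine–term identity (1) of [HM]. In the form (2), it says that $X\mapsto P_X(Z,W)$ is a derivation of $(\mathcal T_M,\circ)$. We will see that this derivation becomes inner in a larger algebra of operators.

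**2. Theorem.** *a). Every Frobenius supermanifold is an $F$–manifold.*

*b). Let $(M,\circ)$ be a pure even $F$–manifold with an invariant flat metric $g$. Suppose that $\circ$ has an identity $e$ on an open dense subset $U$, as happens when $\circ$ is semisimple on $U$. Then $(M,g,\circ)$ is a Frobenius manifold iff the coidentity $\varepsilon=g(e,\cdot\,)$ is closed on $U$. In particular, it is Frobenius if $e$ is flat.*

**Proof.** a). Adjoin a formal identity to the tangent sheaf: $\mathcal T^+=\mathbf C\cdot 1\oplus\mathcal T_M$. Let $C_X$ be multiplication by $X$ in $\mathcal T^+$, and extend $\nabla_X$ to $\mathcal T^+$ by $\nabla_X1=0$. The operators $C_X$ supercommute, $C_{X\circ Y}=C_XC_Y$, and $C_X1=X$.

We first recall the operator form of potentiality. The covariant derivative of the multiplication is the tensor
$$
S(X,Y,V)=\nabla_X(Y\circ V)-(\nabla_XY)\circ V-(-1)^{XY}Y\circ\nabla_XV. \tag{3}
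$$
It is supersymmetric in $X,Y$, because $g(S(X,Y,V),W)=XYVW\Phi$ on flat fields. Formula (3) also makes sense for $V=1$, where it gives zero, and it says that $[\nabla_X,C_Y]=C_{\nabla_XY}+S(X,Y,\cdot\,)$ on $\mathcal T^+$. Antisymmetrize this in $X,Y$. Since $\nabla$ has no torsion, we get
$$
[C_X,\nabla_Y]=C_{[X,Y]}-[\nabla_X,C_Y]. \tag{4}
$$

Now fix $Z,W$ and put
$$
Q=\nabla_{Z\circ W}-\nabla_ZC_W-C_Z\nabla_W .
$$
Since $C_X$ supercommutes with $C_Z$ and $C_W$,
$$
[C_X,Q]=[C_X,\nabla_{Z\circ W}]-[C_X,\nabla_Z]\,C_W-(-1)^{XZ}C_Z\,[C_X,\nabla_W].
$$
Apply (4) to these three brackets. The terms $C_{[X,\,\cdot\,]}$ add up to $C_{P_X(Z,W)}$ by (1). The remaining terms add up to
$$
-[\nabla_X,C_ZC_W]+[\nabla_X,C_Z]\,C_W+(-1)^{XZ}C_Z\,[\nabla_X,C_W]=0.
$$
Therefore
$$
C_{P_X(Z,W)}=[C_X,Q]. \tag{5}
$$
In particular, $[C_X,Q]$ supercommutes with $C_Y$, so the product rule takes the form
$$
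[C_XC_Y,Q]=C_X\,[C_Y,Q]+(-1)^{XY}C_Y\,[C_X,Q].
$$
By (5), this equality applied to $1$ is (2).

b). Let $X,Y,Z,W$ be flat. They commute, so (2) reads
$$
[X\circ Y,Z\circ W]+W\circ[Z,X\circ Y]+Z\circ[W,X\circ Y]=X\circ[Y,Z\circ W]+Y\circ[X,Z\circ W].
$$
Apply $\varepsilon$ to this equality over $U$. The functions $\varepsilon(X\circ Y)=g(X,Y)$ and $\varepsilon(Z\circ W)=g(Z,W)$ are constant, so the first term gives $-d\varepsilon(X\circ Y,Z\circ W)$. The last term gives $g(Y,\nabla_X(Z\circ W))=XA(Y,Z,W)$, and the other three are similar. Thus
$$
d\varepsilon(X\circ Y,Z\circ W)=ZA(X,Y,W)+WA(X,Y,Z)-XA(Y,Z,W)-YA(X,Z,W). \tag{6}
$$

If a potential exists, the right hand side vanishes. Products of flat fields span $\mathcal T_U$ because there is an identity, so $d\varepsilon=0$.

Conversely, let $d\varepsilon=0$. Adding (6) to the same equality with $Y$ and $Z$ interchanged gives $XA(Y,Z,W)=WA(X,Y,Z)$. This holds on $U$, and hence on $M$ by continuity. So in flat coordinates $\partial_aA_{bcd}$ is totally symmetric. Three applications of the Poincaré lemma give locally $A_{bcd}=\partial_bB_{cd}$ with $B_{cd}=B_{dc}$, then $B_{cd}=\partial_cF_d$, and finally $F_d=\partial_d\Phi$.

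If $e$ is flat, then $\varepsilon$ has constant coefficients in flat coordinates and is closed. This completes the proof.

**2.1. Corollary (of the proof).** *Let $(T,\circ)$ be an associative supercommutative algebra with an even bilinear operation $(X,Y)\mapsto\nabla_XY$ for which (3) is supersymmetric in $X,Y$. Then (2) holds for the bracket $[X,Y]=\nabla_XY-(-1)^{XY}\nabla_YX$.*

Nothing else was used in part a). Hence the same argument proves [H1], Theorem 2.14, [M], Proposition 2.4, and the theorem of [LSB] that $F$–manifold–admissible algebras are $F$–manifold algebras.

**2.2. Remarks.** (i) Consider Dubrovin's pencil $D_X=C_X+\hbar\nabla_X$. Relation (4) is the part of $[D_X,D_Y]=\hbar D_{[X,Y]}$ linear in $\hbar$, and $\hbar Q$ is the linear part of $D_{Z\circ W}-D_ZD_W$. The idea of lifting the relations of a commutative algebra to operators and taking commutators is known from the study of characteristic varieties: see [Ga] and, for quantum cohomology, [GK] and [A]. It is relevant here because, in the presence of an identity, (2) is equivalent to the involutivity of the ideal of the spectral cover ([HMT], Theorem 2.5). Neither of these results is used above.

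(ii) The closest predecessor of part a) is [H2], Lemma 4.3, which also starts from (4). What we offer as new is formula (5) and the deduction of (2) from it. We have not met (5) in earlier work, although we have not been able to compare it with the full proofs in [H1] and [H2]. For part b) we claim no new idea: (6) is the comparison of $d\varepsilon$ with $\nabla A$ that underlies Hertling's criterion, written on flat fields.

**2.3. Example.** Closedness of $\varepsilon$ does not follow from the other assumptions of b), even in the semisimple case. Let $M=\{(r,\theta)\in\mathbf C^2\mid r\neq0\}$, and declare $\partial_r,\partial_\theta$ to be orthogonal idempotents. This multiplication is Frobenius for the metric $dr^2+d\theta^2$, with potential $(r^3+\theta^3)/6$. By a), $M$ is a semisimple $F$–manifold.

The Euclidean metric in polar coordinates, $g=dr^2+r^2d\theta^2$, is also flat and invariant. Its coidentity $dr+r^2d\theta$ is not closed, so $(M,g,\circ)$ is not Frobenius. One can also see this directly. From $\nabla_{\partial_r}\partial_r=0$ and $\nabla_{\partial_r}\partial_\theta=\nabla_{\partial_\theta}\partial_r=r^{-1}\partial_\theta$ we find
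$$
S(\partial_\theta,\partial_r,\partial_r)=r^{-1}\partial_\theta,\qquad S(\partial_r,\partial_\theta,\partial_r)=0,
$$
so $S$ is not symmetric. Thus Theorem 2 b) of [HM] must be read with the condition $d\varepsilon=0$ added.

**3. Theorem** ([HM], Theorem 6). *Let $(M,\circ)$ be an $F$–manifold with identity $e$, and let $E$ be an even vector field with $P_E(Z,W)=d_0\,Z\circ W$ for a constant $d_0$. For example, $E$ may be an Euler field on a Frobenius supermanifold with $[e,E]=d_0e$. Then for all $m,n\ge0$*
$$
[E^{\circ n},E^{\circ m}]=d_0(m-n)\,E^{\circ (m+n-1)}. \tag{7}
$$

**Proof.** Terms with a zero numerical coefficient are understood to be zero. Suppose that $X$ and $a$ are even fields with $P_X(Z,W)=a\circ Z\circ W$ for all $Z,W$. By (1), the map $V\mapsto[X,V]+a\circ V$ is a $\circ$–derivation. The power rule for this derivation gives
$$
[X,E^{\circ m}]=m\,E^{\circ(m-1)}\circ[X,E]+(m-1)\,a\circ E^{\circ m}. \tag{8}
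$$
Taking $X=E$ and $a=d_0e$, we get $[E^{\circ n},E]=d_0(1-n)E^{\circ n}$. By the power rule for the derivation (2), we may also take $X=E^{\circ n}$ and $a=nd_0E^{\circ(n-1)}$. Then (8) becomes (7), because $m(1-n)+(m-1)n=m-n$.

**3.1. Remark.** Fields $X$ with $P_X(Z,W)=a\circ Z\circ W$, and the brackets of their powers, are studied in [DS] in connection with eventual identities.

## References

[A] M. Audin. *Symplectic geometry in Frobenius manifolds and quantum cohomology.* J. Geom. Phys., 25 (1998), 183–204.

[D] B. Dubrovin. *Geometry of 2D topological field theories.* Springer LNM, 1620 (1996), 120–348.

[Do] V. Dotsenko. *Algebraic structures of $F$–manifolds via pre–Lie algebras.* arXiv:1706.07340.

[DS] L. David, I. A. B. Strachan. *Dubrovin's duality for $F$–manifolds with eventual identities.* arXiv:1006.0652.

[Ga] O. Gabber. *The integrability of the characteristic variety.* Amer. J. Math., 103 (1981), 445–468.

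[GK] A. Givental, B. Kim. *Quantum cohomology of flag manifolds and Toda lattices.* Comm. Math. Phys., 168 (1995), 609–641.

[H1] C. Hertling. *Frobenius manifolds and moduli spaces for singularities.* Cambridge University Press, 2002. Theorems 2.14 and 2.15 appear as Theorems 5.2 and 5.3 in *Multiplication on the tangent bundle*, math/9910116.

[H2] C. Hertling. *$tt^*$ geometry, Frobenius manifolds, their connections, and the construction for singularities.* J. reine angew. Math., 555 (2003), 77–161, math/0203054.

[HM] C. Hertling, Yu. Manin. *Weak Frobenius manifolds.* Int. Math. Res. Notices, 6 (1999), 277–286, math/9810132.

[HMT] C. Hertling, Yu. Manin, C. Teleman. *An update on semisimple quantum cohomology and $F$–manifolds.* arXiv:0803.2769.

[LSB] J. Liu, Y. Sheng, C. Bai. *$F$–manifold algebras and deformation quantization via pre–Lie algebras.* arXiv:2002.10238.

[M] Yu. Manin. *$F$–manifolds with flat structure and Dubrovin's duality.* math/0402451.
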